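\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lev}{\mathfrak{l}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\stdN}{\operatorname{std}_{\N}}
\newcommand{\irrN}{\operatorname{irr}_{\N}}
\newcommand{\stdH}{\operatorname{std}_{\HH}}
\newcommand{\irrH}{\operatorname{irr}_{\HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\um}{\underline{m}}
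\newcommand{\uH}{\underline{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{The exact range of irreducibility of Arakawa--Suzuki functors for Whittaker modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown defined exact functors $F_{\ell,\eta,\lambda}$ from Whittaker modules of type $A_{n-1}$ to modules over the graded affine Hecke algebra $\HH_\ell$. He proved that they take simple modules of infinitesimal character $\lambda$ to simple modules or zero when $\ell=n$ and $\lambda$ is dominant integral with stabilizer $W_\eta$. We determine the exact range of this phenomenon. For every character $\eta$ and every dominant $\lambda$, integral or not, all simple Whittaker modules have simple or zero image if and only if $\ell$ is less than an explicit number $\ell_0(\eta,\lambda)$. Below this threshold we identify the image of each simple module, and for every $\ell$ we compute its composition factors. For an arbitrary reductive Lie algebra we decide when the analogous functor is a Serre quotient functor, and we apply this to the other classical types. Finally, we show that every block of Whittaker modules for $\gl_n$ is equivalent to a Serre subcategory of $\HH_\ell$-modules, compatibly with all Ext groups.
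\end{abstract}

\section{Introduction}

Arakawa and Suzuki~\cite{AS} extended Schur--Weyl duality to category $\mathcal O$. They attached to each dominant weight an exact functor from highest weight modules of type $A_{n-1}$ to modules over the graded affine Hecke algebra $\HH_\ell$. Suzuki~\cite{Su} proved that these functors always take simple modules to simple modules or zero, and Chan--Wong~\cite{CW} obtained a counterpart for Harish-Chandra modules of $\mathrm{GL}_n(\C)$. Brown~\cite{Br} carried the construction over to the Whittaker category of Mili\v ci\'c--Soergel~\cite{MS}. His irreducibility theorem assumes that $\ell=n$, that the weight is integral, that its stabilizer matches the Whittaker character, and that the module has the corresponding infinitesimal character. In this paper we replace these hypotheses by a single condition which is both necessary and sufficient.

We first fix notation. Let $\g$ be a complex reductive Lie algebra with Cartan subalgebra $\h$, Borel subalgebra $\h\oplus\n$ and Weyl group $W$. A character $\eta$ of $\n$ determines a standard parabolic subalgebra $\p=\lev\oplus\uu$: the simple roots of $\lev$ are those on whose root spaces $\eta$ is nonzero. Write $W_\eta$ for the Weyl group of $\lev$, $\z$ for its center, and $\n_\eta=\n\cap\lev$. The category $\N(\eta)$ consists of the finitely generated, locally $Z(\g)$-finite $\g$-modules on which $u-\eta(u)$ is locally nilpotent for all $u\in\n$.

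\emph{All parameters are shifted by $\rho$.} Thus the Verma module $M(\lambda)$ has highest weight $\lambda-\rho$, and our $\lambda$ is the $\lambda+\rho$ of~\cite{Br,Su}. We call $\lambda$ \emph{dominant} if $\langle\lambda,\alpha^\vee\rangle\notin\Z_{<0}$ for all positive roots $\alpha$, and we write $W_\lambda$ for its stabilizer. Let $\chi_\lambda\subset Z(\g)$ and $\m_\lambda\subset Z(\lev)$ be the annihilators of the highest weight vector of $M(\lambda)$, and let $X^{[\lambda]}$ be the part of $X$ killed by a power of $\chi_\lambda$. For a finite-dimensional semisimple $\g$-module $E$, put
\begin{align*}
G_\lambda(X)&=\{x\in X^{[\lambda]}:\ ux=\eta(u)x\text{ for }u\in\n_\eta,\ \ \m_\lambda^kx=0\text{ for }k\gg0\},\\
F_{E,\eta,\lambda}(X)&=G_\lambda(X\otimes E).
\end{align*}
When $\g=\gl_n$ and $E=V^{\otimes\ell}$ with $V=\C^n$, we write $F_{\ell,\eta,\lambda}$. Its values are $\HH_\ell$-modules. Brown takes a generalized eigenspace for $\z$ where we take one for $Z(\lev)$. The two functors coincide whenever all $\langle\lambda,\alpha^\vee\rangle$, $\alpha>0$, are real and nonnegative, in particular for dominant integral $\lambda$ (Lemma~\ref{G}). In general ours is a direct summand of his.

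Now let $\g=\gl_n$ and let $\lambda=(\lambda_1,\dots,\lambda_n)$ be dominant. For complex numbers, $a>b$ will mean $a-b\in\Z_{>0}$, and $a\ge b$ will mean $a-b\in\Z_{\ge0}$. The diagonal blocks of $\lev$ cut $\{1,\dots,n\}$ into intervals, which we call \emph{$\eta$-blocks}. We write $i\sim j$ if $i$ and $j$ lie in the same one. A \emph{gap} is a triple $(B,a,b)$, where $B$ is an $\eta$-block and $a>b$ are values of $\lambda$ on $B$ such that no value $c$ of $\lambda$ on $B$ satisfies $a>c>b$. For each gap set
\[
p=\#\{i\notin B:\lambda_i=a\},\qquad r=\#\{i\in B:\lambda_i=b\},
\]
and define
\[
\ell_0(\eta,\lambda)=\min_{\text{gaps}}\ (a-b)\cdot\max(1,\ p-r+2),
\]
with $\ell_0=\infty$ if there are no gaps. Call a weight $\gamma$ \emph{admissible} if $\lambda-\gamma$ is a weight of $V^{\otimes\ell}$. For $\gamma\in\lambda+\Z^n$ put $d(\gamma)=d^+(\gamma)-d^-(\gamma)$, where
\begin{align*}
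d^+(\gamma)&=\#\{i<j:\ i\not\sim j,\ \lambda_i=\lambda_j,\ \gamma_i>\gamma_j\},\\
d^-(\gamma)&=\#\{i<j:\ i\sim j,\ \lambda_i>\lambda_j,\ \gamma_i\le\gamma_j\}.
\end{align*}
Let $\irrN(\mu)$ be the simple Whittaker module with parameter $\mu$. Let $\irrH(\lambda,\gamma)$ be the simple $\HH_\ell$-module with segments $[\gamma_i,\lambda_i-1]$. Our main result is the following (Theorem~\ref{main}).

\begin{thm*}
Let $\eta$ be any character, $\lambda$ any dominant weight, and $\ell\ge0$. The functor $F_{\ell,\eta,\lambda}$ takes every simple object of $\N(\eta)$ to a simple $\HH_\ell$-module or zero if and only if $\ell<\ell_0(\eta,\lambda)$. In that range,
\[
F_{\ell,\eta,\lambda}(\irrN(\mu))\cong
\begin{cases}
\irrH(\lambda,\gamma)&\text{if }\gamma\in W_\eta\mu\text{ is admissible and }d(\gamma)=0,\\
0&\text{if there is no such }\gamma.
\end{cases}
\]
\end{thm*}

The same statement holds for $\mathfrak{sl}_n$. Under the hypotheses of~\cite{Br} there are no gaps and $d=0$, so we recover Brown's theorem. For $\eta=0$ we recover Suzuki's theorem, which is an ingredient of our proof. The sufficiency in the absence of gaps could be extracted from~\cite{Su} and the work of Backelin~\cite{Ba}; the substance of the theorem is the threshold. It depends on how $\lambda$ behaves outside the $\eta$-block containing the gap. For example, take the $\eta$-blocks $\{1\},\{2,3\}$ and an integer $a>0$. Then $\ell_0=a$ for $\lambda=(a+1,a,0)$, while $\ell_0=2a$ for $\lambda=(a,a,0)$.

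To prove the theorem we express all composition multiplicities of $F_{\ell,\eta,\lambda}(\irrN(\mu))$, for every $\ell$, as Kazhdan--Lusztig structure constants (Theorem~\ref{mult}). We then estimate their degrees. We also show that irreducibility for all $\ell$ forces $\lambda$ to be dominant (Corollary~\ref{allell}).

Two further results concern the functors themselves.
\begin{itemize}
\item For any reductive $\g$ and dominant $\lambda$, the functor $F_{E,\eta,\lambda}$ is a Serre quotient functor onto its natural target exactly when no two weights of $E$ differ by a nonzero element of $W_\eta\lambda-\lambda$ (Theorem~\ref{quot}). This yields an irreducibility theorem for the other classical Lie algebras (Corollary~\ref{classical}), a direction proposed in~\cite{Br}. The proof adapts the method used by Bernstein--Gelfand~\cite{BG} and Mili\v ci\'c--Soergel~\cite{MS} for their equivalences with Harish-Chandra bimodules. For category $\mathcal O$ of a quantum group, functors of this kind were studied in all types by Orellana--Ram~\cite{OR}.
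\item Every block of $\N(\eta)$ for $\gl_n$ is carried by a suitable $F_{\ell,\eta,\lambda}$ onto a Serre subcategory of $\HH_\ell$-modules, with all Ext groups preserved (Theorem~\ref{ext}). The case $\eta=0$ is essentially due to Fujita~\cite{Fu}, who used tilting theory.
\end{itemize}
For $\ell\ge\ell_0$ we determine the composition factors of the images but not their submodule structure. Outside type $A$ our condition for irreducibility is only shown to be sufficient.

Section~\ref{whit} collects what we need about Whittaker modules and their multiplicities. Section~\ref{hecke} does the same for Hecke algebra modules. The results above are proved in Section~\ref{results}.

\section{The category of Whittaker modules}\label{whit}

\subsection{Standard and irreducible modules}

For a finite-dimensional $Z(\lev)$-module $N$, put
\[
Y(N)=U(\lev)\otimes_{Z(\lev)\otimes U(\n_\eta)}(N\otimes\C_\eta),\qquad
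\stdN(N)=U(\g)\otimes_{U(\p)}Y(N).
\]
For $N=\C_\mu:=Z(\lev)/\m_\mu$ we write $Y(\mu)$ and $\stdN(\mu)$. We use the following facts from~\cite{Ko78,McD,MS}, which are reviewed in~\cite[Section 2]{Br}. They pass from semisimple to reductive $\g$ because the center acts locally finitely.
\begin{enumerate}
\item[(W1)] The category $\N(\eta)$ is closed under subquotients, extensions and tensoring with finite-dimensional modules, and its objects have finite length. The module $\stdN(\mu)$ has annihilator $U(\g)\chi_\mu$ and a unique simple quotient $\irrN(\mu)$. The map $\mu\mapsto\irrN(\mu)$ is a bijection from $\h^*/W_\eta$ to the set of simple objects.
\item[(W2)] The functor $Y$ is an equivalence from finite-dimensional $Z(\lev)$-modules to the Whittaker category of $(\lev,\eta)$. Its inverse is the functor of Whittaker vectors.
\item[(W3)] If $E$ is a finite-dimensional semisimple $\lev$-module, the composition factors of $Y(\mu)\otimes E$ are the $Y(\mu+\nu)$, where $\nu$ runs over the weights of $E$ with multiplicity. If $E$ is a $\g$-module, $\stdN(\mu)\otimes E$ has a filtration with subquotients $\stdN(\mu+\nu)$.
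\item[(W4)] Each $X\in\N(\eta)$ is the sum of its generalized $\z$-weight spaces, and these lie in the Whittaker category of $(\lev,\eta)$. The $\lev$-composition factors of $\stdN(\mu)$ are the $Y(\mu-\beta)$, where $\beta$ runs over the weights of $U(\uu)$ with multiplicity.
\end{enumerate}

\subsection{Whittaker vectors}

By (W2) and (W4), $G_\lambda$ is exact, and $\dim G_\lambda(X)$ is the multiplicity of $Y(\lambda)$ in $X^{[\lambda]}$.

\begin{lem}\label{G}
Let $\lambda$ be dominant and $X\in\N(\eta)$.
\begin{enumerate}
\item $\dim G_\lambda(\stdN(\mu))$ is $1$ if $\mu\in W_\eta\lambda$, and $0$ otherwise.
\item $\uu$ annihilates $G_\lambda(X)$. If $N$ is killed by a power of $\m_\lambda$, then
\[
\Hom_\g(\stdN(N),X)=\Hom_{Z(\lev)}(N,G_\lambda(X)).
\]
\item If $\langle\lambda,\alpha^\vee\rangle\in\mathbb R_{\ge0}$ for all positive $\alpha$, then $G_\lambda(X)$ is the space of all $\n_\eta$-Whittaker vectors in $X^{[\lambda]}$ of generalized $\z$-weight $(\lambda-\rho)|_\z$.
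\end{enumerate}
\end{lem}
\begin{proof}
Every $\lev$-composition factor of $X^{[\lambda]}$ has the form $Y(w\lambda-\beta)$, with $w\in W$ and $\beta$ a weight of $U(\uu)$. The set of such $\beta$ is $W_\eta$-stable. Since $\lambda$ is dominant, no $w\lambda-\lambda$ is a nonempty sum of positive roots. Hence $Y(w\lambda-\beta)\cong Y(\lambda)$ only when $\beta=0$ and $w\lambda\in W_\eta\lambda$. This proves (1).

For the same reason, $Y(\lambda+\alpha)$ does not occur in $X^{[\lambda]}$ when $\alpha$ is a root of $\uu$. If $x\in G_\lambda(X)$, all composition factors of $U(\lev)x$ are $Y(\lambda)$. By (W3), those of $\uu\,U(\lev)x$ have the form $Y(\lambda+\alpha)$, so $\uu x=0$. The formula in (2) follows by Frobenius reciprocity.

In (3), $\lambda-w\lambda$ is a nonnegative real combination of simple roots. So if $\lambda-w\lambda+\beta$ vanishes on $\z$, then $\beta=0$ and only simple roots of $\lev$ occur in $\lambda-w\lambda$. Replacing $w\lambda$ by a $W_\eta$-conjugate, we may assume it pairs nonnegatively with these roots. Put $\nu=\lambda-w\lambda$. Then $(\lambda,\nu)$ and $(w\lambda,\nu)$ are nonnegative and have sum $0$. Thus $(\nu,\nu)=0$ and $w\lambda=\lambda$. So $Y(\lambda)$ is the only composition factor with the given $\z$-weight.
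\end{proof}

\subsection{Composition series and Kazhdan--Lusztig bases}\label{KL}

Let $\g=\gl_n$, let $\lambda$ be dominant, and put $\Lambda=\lambda+\Z^n$. Say that $i$ and $j$ are in the same \emph{class} if $\lambda_i-\lambda_j\in\Z$. The stabilizer $W_\Lambda$ of $\Lambda$ is the product of the symmetric groups of the classes. It is a Coxeter group, generated by the transpositions of consecutive elements of a class. It has standard parabolic subgroups
\[
W_\lambda,\qquad J=W_\eta\cap W_\Lambda,\qquad I=W_\eta\cap W_\lambda=J\cap W_\lambda .
\]
For a standard parabolic subgroup $K$, call $\mu\in\Lambda$ \emph{$K$-dominant} (resp.\ \emph{$K$-antidominant}) if its entries weakly decrease (resp.\ increase) along each $K$-orbit of indices. Let $L(\mu)$ be the simple quotient of $M(\mu)$.

Backelin~\cite[Proposition 6.9]{Ba} constructed an exact functor $\mathcal O\to\N(\eta)$ taking $M(\mu)$ to $\stdN(\mu)$. For $\tau\in\Lambda$ it takes $L(\tau)$ to $\irrN(\tau)$ if $\tau$ is $J$-antidominant, and to zero otherwise. Hence, for $\mu\in\Lambda$,
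\begin{equation}\label{back}
[\stdN(\mu)]=\sum_{\tau\in\Lambda\ J\text{-antidominant}}[M(\mu):L(\tau)]\,[\irrN(\tau)].
\end{equation}

We use the Iwahori--Hecke algebra of $W_\Lambda$ in the normalization of~\cite{So97}. It acts on the free $\Z[v^{\pm1}]$-module $\T$ with basis $\{m_\mu\}_{\mu\in\Lambda}$. For a simple reflection $s=(i\ j)$ with $i<j$,
\[
m_\mu H_s=\begin{cases}
m_{s\mu}&\mu_i>\mu_j,\\
v^{-1}m_\mu&\mu_i=\mu_j,\\
m_{s\mu}+(v^{-1}-v)m_\mu&\mu_i<\mu_j.
\end{cases}
\]
Thus $\T$ is a direct sum of spherical modules, one for each $W_\Lambda$-orbit. It has a bar involution and a bar-invariant Kazhdan--Lusztig basis
\[
\um_\mu\in m_\mu+\sum_{\gamma\ne\mu}v\Z_{\ge0}[v]\,m_\gamma ,
\]
unitriangular for the Bruhat order~\cite[Section 3]{So97}. We use the Kazhdan--Lusztig theorem in its singular and non-integral form~\cite{BB,BK,So90}:
\begin{equation}\label{klthm}
\um_\mu\big|_{v=1}=\sum_\gamma[M(\gamma):L(\mu)]\,m_\gamma .
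\end{equation}

For a standard parabolic subgroup $K$ with longest element $w_K$, put
\[
\uH_K=\sum_{w\in K}v^{l(w_K)-l(w)}H_w,\qquad [K]=\sum_{w\in K}v^{l(w_K)-2l(w)}.
\]
Let $\T^K$ be the set of $m\in\T$ with $mH_s=v^{-1}m$ for all simple $s\in K$. It has a basis indexed by $K$-orbits,
\[
m^K_\mu=\sum_{\gamma\in K\mu}v^{\operatorname{inv}_K(\gamma)}m_\gamma .
\]
Here $\operatorname{inv}_K(\gamma)$ counts the pairs $i<j$ in one $K$-orbit with $\gamma_i>\gamma_j$. The $\um_\mu$ with $\mu$ $K$-antidominant form another basis, and
\begin{equation}\label{tri}
\um_\mu\in m^K_\mu+\sum_{K\gamma\neq K\mu}v\Z_{\ge0}[v]\,m_\gamma^K .
\end{equation}

Define $\Theta:\T^I\to\T^J$ by $\Theta(m)=m\uH_J/[I]$. It commutes with the bar involution. For $W_\lambda$-antidominant $\sigma$ we have $\um_\sigma\in\T^{W_\lambda}\subset\T^I$, and we write
\begin{equation}\label{struct}
\Theta(\um_\sigma)=\sum_{\tau\ J\text{-antidominant}}h_{\tau,\sigma}\,\um_\tau .
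\end{equation}
The $h_{\tau,\sigma}$ are bar-invariant and lie in $\Z_{\ge0}[v^{\pm1}]$. Indeed, $\Theta$ is the operator induced by push-forward from the partial flag variety of type $I$ to that of type $J$, so positivity follows from the decomposition theorem~\cite{BBD}; see also~\cite{Wi}.

\section{Graded affine Hecke algebra modules}\label{hecke}

\subsection{Standard modules and characters}

The algebra $\HH=\HH_\ell$ is generated by $\C[S_\ell]$ and $\C[x_1,\dots,x_\ell]$. The relations are $s_ix_i-x_{i+1}s_i=1$, and $s_ix_j=x_js_i$ for $j\ne i,i+1$. A segment $[a,b]$ defines a one-dimensional module for $\HH_{b-a+1}$, on which $s_i=-1$ and $x_k=a+k-1$. Parabolic induction is denoted by $\times$. If $\lambda-\gamma$ is a weight of $V^{\otimes\ell}$, put
\[
\stdH(\lambda,\gamma)=[\gamma_1,\lambda_1-1]\times\dots\times[\gamma_n,\lambda_n-1],
\]
omitting empty segments. Otherwise put $\stdH(\lambda,\gamma)=0$.

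Suppose $\lambda$ is dominant and $\gamma$ is admissible. Then $\stdH(\lambda,\gamma)$ has a unique simple quotient $\irrH(\lambda,\gamma)$. Both modules depend only on $W_\lambda\gamma$, and distinct orbits give distinct simple modules. A product of two unlinked segments is simple. For these facts see~\cite{Ze} and~\cite[Section 2.3]{Su}.

The \emph{character} of a finite-dimensional module is the formal sum of the generalized eigenvalues of $(x_1,\dots,x_\ell)$, regarded as words. The characters of the simple modules are linearly independent, and the character of $\stdH(\lambda,\gamma)$ is the sum of all shuffles of its segments~\cite[Section 5.3]{Kl}. In particular the class $[\stdH(\lambda,\gamma)]$ is unchanged when $\lambda$ and $\gamma$ are permuted simultaneously.

\subsection{The action on $X\otimes V^{\otimes\ell}$}

For any $\g$ and $E$, let
\[
A=(U(\g)\otimes\End E)^\g .
\]
This is the algebra of natural endomorphisms of the functor $X\mapsto X\otimes E$ on all $\g$-modules. It contains two central images of $Z(\g)$: the algebra $Z'$ acting on $X$, and the algebra $Z''$ acting on $X\otimes E$. We write $z'$ and $z''$ for the images of $z$.

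For $E=V^{\otimes\ell}$, let $\Omega_{jk}$ be the split Casimir element of the trace form acting on factors $j$ and $k$, with $X$ as factor $0$. For $\gl_n$, the assignments
\[
s_i\mapsto-\Omega_{i,i+1},\qquad x_k\mapsto\tfrac{n-1}2+\sum_{0\le j<k}\Omega_{jk}
\]
define a homomorphism $\HH\to A$~\cite{AS}.

Let $\lambda$ be dominant. Suzuki~\cite[Theorems 3.2.1 and 3.2.2]{Su}, whose $s_i$ are the negatives of ours, proved the following. First, $F_{\ell,0,\lambda}(M(\gamma))\cong\stdH(\lambda,\gamma)$. Second, $F_{\ell,0,\lambda}(L(\sigma))$ is $\irrH(\lambda,\sigma)$ if $\sigma$ is admissible and $W_\lambda$-antidominant, and is zero otherwise. Hence, for all $\gamma\in\Lambda$,
\begin{equation}\label{suz}
[\stdH(\lambda,\gamma)]=\sum_{\substack{\sigma\text{ admissible}\\ W_\lambda\text{-antidominant}}}[M(\gamma):L(\sigma)]\,[\irrH(\lambda,\sigma)].
\end{equation}

The next lemma is a standard consequence of classical invariant theory.

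\begin{lem}\label{fft}
Let $G$ be $\mathrm{GL}(V)$, $\mathrm{Sp}(V)$ or $\mathrm O(V)$, with Lie algebra $\g$, and let $E=V^{\otimes\ell}$. Then $A^G$ is generated by $(Z')^G$, $\End_G(E)$ and $\Omega_{01}$. In particular, for $\gl_n$ the algebra $A$ is generated by $Z'$ and the image of $\HH$.
\end{lem}
\begin{proof}
For the Poincar\'e--Birkhoff--Witt filtration, $\operatorname{gr}A^G$ is the algebra of $G$-equivariant polynomial maps $\g\to\End E$. Such a map of degree $k$ comes from an invariant in $(V\otimes V^*)^{\otimes(k+\ell)}$. By the first fundamental theorem, these invariants are spanned by complete contractions. So $\operatorname{gr}A^G$ is spanned by products of functions $\operatorname{tr}\xi^j$ with maps
\[
\xi\mapsto(\xi^{a_1}\otimes\dots\otimes\xi^{a_\ell})\,D\,(\xi^{b_1}\otimes\dots\otimes\xi^{b_\ell}),
\]
where $D$ is a permutation or a Brauer diagram. The traces are symbols of elements of $(Z')^G$. The map given by $\xi$ in the $k$th factor is the symbol of $\Omega_{0k}$, which is conjugate to $\Omega_{01}$ by a permutation. Induction on the degree completes the proof.
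\end{proof}

\section{Main results}\label{results}

Except in Section~\ref{anytype}, we take $\g=\gl_n$ and write $F=F_{\ell,\eta,\lambda}$. The weight $\lambda$ is dominant unless we say otherwise.

\subsection{A degree estimate}

Within a class, the $\eta$-blocks and the level sets of $\lambda$ are intervals. So $d^+$ and $d^-$ are constant on $I$-orbits. The first lemma explains their role.

\begin{lem}\label{theta}
For $\mu\in\Lambda$,
\[
\Theta(m^{W_\lambda}_\mu)=\sum_{I\gamma\subset W_\lambda\mu}g_\gamma\,m^J_\gamma,\qquad\text{where } g_\gamma\in v^{d(\gamma)}\bigl(1+v\Z_{\ge0}[v]\bigr).
\]
\end{lem}
\begin{proof}
Since $\operatorname{inv}_{W_\lambda}=\operatorname{inv}_I+d^+$, we have $m^{W_\lambda}_\mu=\sum_{I\gamma}v^{d^+(\gamma)}m^I_\gamma$.

For a standard parabolic subgroup $K$, let $c_K(\gamma)$ count the pairs $i<j$ in one $K$-orbit with $\gamma_i<\gamma_j$. Let $[K_\gamma]$ be the product of the symmetric quantum factorials of the multiplicities of the entries of $\gamma$ on the $K$-orbits. Then
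\[
m_\gamma\uH_K=v^{-c_K(\gamma)}[K_\gamma]\,m^K_\gamma .
\]
For $K$-dominant $\gamma$ this follows by summing over cosets of the stabilizer. The general case follows from $H_s\uH_K=v^{-1}\uH_K$ for simple $s\in K$.

Choose each representative $\gamma$ to be $I$-dominant. Since $\uH_I\uH_J=[I]\uH_J$, we get
\[
\Theta(m^I_\gamma)=\frac{m_\gamma\uH_J}{[I_\gamma]}=v^{-c_J(\gamma)}\frac{[J_\gamma]}{[I_\gamma]}\,m^J_\gamma .
\]
Here $c_J(\gamma)$ counts the pairs $i\sim j$ with $\lambda_i>\lambda_j$ and $\gamma_i<\gamma_j$. The fraction is a product of quantum multinomial coefficients. It lies in $v^{-e}(1+v\Z_{\ge0}[v])$, where $e$ counts the pairs $i\sim j$ with $\lambda_i>\lambda_j$ and $\gamma_i=\gamma_j$. Finally, $c_J(\gamma)+e=d^-(\gamma)$.
\end{proof}

\begin{prop}\label{comb}
\begin{enumerate}
\item If $\ell<\ell_0$, then $d(\gamma)\ge0$ for all admissible $\gamma$. Moreover, each $J$-orbit contains at most one $I$-orbit of admissible weights with $d=0$.
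\item If $\ell\ge\ell_0$, then $d(\gamma)<0$ for some admissible $\gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
For any gap $(B,a,b)$, dominance forces the $p$ indices outside $B$ with $\lambda_i=a$ to lie to the left of $B$.

(1) Let $\gamma$ be admissible. Call $j$ \emph{deep} for the gap $(B,a,b)$ if $j\in B$, $\lambda_j=a$ and $\gamma_j\le b$. If $(j,k)$ is counted by $d^-$, then $\gamma_j\le\gamma_k\le\lambda_k<\lambda_j$, so $j$ is deep for some gap.

Fix $j$ deep for $(B,a,b)$. Since $a-b\le\ell<\ell_0$, we must have $p\ge r\ge1$. Thus $a$ occurs to the left of $B$, and it is the largest value of its class on $B$. Suppose there is a further gap $(B,b,c)$. Then $b$ occurs only in $B$, so this gap gives $\ell<\ell_0\le b-c$, and hence $\gamma_j>c$. In either case, every pair $(j,k)$ counted by $d^-$ has $\lambda_k=b$. So there are at most $r$ such pairs, with equality only if $\gamma_j\le\gamma_k$ for all $k\in B$ with $\lambda_k=b$.

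Next let $q$ be the number of indices $i$ with $\lambda_i=a$ and $\gamma_i\le b$, and let $q_B\ge1$ be the number of these in $B$. From
\[
q(a-b)\le\ell<(a-b)(p-r+2)
\]
we get $q\le p-r+1$. Among the $p$ indices $i$ to the left of $B$ with $\lambda_i=a$, exactly $p-q+q_B$ satisfy $\gamma_i>b$. Each of them gives a pair $(i,j)$ counted by $d^+$. So there are at least $r-1+q_B\ge r$ such pairs. Summing over the deep indices $j$ gives $d(\gamma)\ge0$.

Suppose $d(\gamma)=0$, so that equality holds in these estimates. Fix an $\eta$-block and a class, and let $a_1>a_2>\cdots$ be the values of $\lambda$ on their intersection. Extend this list by $-\infty$. An index with $\lambda_i=a_t$ which is not deep satisfies $a_{t+1}<\gamma_i\le a_t$. There is at most one deep index $j$, and it has $\lambda_j=a_1$. Its entry $\gamma_j$ lies in $(a_3,a_2]$ and is the smallest entry there. Such an index exists exactly when the number of entries in $(a_3,a_2]$ exceeds the multiplicity of $a_2$. So the multiset of entries $\gamma_i$ on the intersection determines the multiset of pairs $(\lambda_i,\gamma_i)$. That is, $J\gamma$ determines $I\gamma$.

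(2) Take a gap $(B,a,b)$ attaining $\ell_0$, and put $q=\max(1,p-r+2)$. Note that $q-1\le p$. Let $S$ consist of one index $j\in B$ with $\lambda_j=a$, together with the $q-1$ leftmost indices outside $B$ with $\lambda_i=a$. Put $\gamma_i=b$ for $i\in S$ and $\gamma_i=\lambda_i$ otherwise. Then subtract $\ell-q(a-b)$ from the entry with index $\min S$. The resulting $\gamma$ is admissible.

The pairs $(j,k)$ with $k\in B$ and $\lambda_k=b$ show that $d^-(\gamma)\ge r$. The only pairs counted by $d^+$ are the $(i,j)$ with $i\notin B\cup S$ and $\lambda_i=a$. Hence $d^+(\gamma)=p-q+1\le r-1$.
\end{proof}

\subsection{Images of standard modules}

\begin{prop}\label{stds}
For arbitrary weights $\lambda$ and $\mu$, in the Grothendieck group of $\HH$-modules,
\[
[F(\stdN(\mu))]=\sum_{\lambda'\in W\lambda}\dim G_\lambda(\stdN(\lambda'))\cdot[\stdH(\lambda',\mu)].
\]
If $\lambda$ is dominant, the right side equals $\sum_{\lambda'\in W_\eta\lambda}[\stdH(\lambda',\mu)]$.
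\end{prop}
\begin{proof}
Applying (W3) repeatedly, we filter $\stdN(\mu)\otimes V^{\otimes\ell}$ with one subquotient $\stdN(\mu+\epsilon_{i_1}+\dots+\epsilon_{i_\ell})$ for each sequence $(i_1,\dots,i_\ell)$. Let $C_k$ be the Casimir element acting on $\stdN(\mu)\otimes V^{\otimes k}$. It acts by scalars on the subquotients of the $k$th stage of the construction, so it preserves the final filtration.

The Casimir element acts on $\stdN(\gamma)$ by $\sum\gamma_i^2-\sum\rho_i^2$, and $x_k=\frac12(C_k-C_{k-1}-1)$. So $x_k$ acts on the subquotient indexed by $(i_1,\dots,i_\ell)$ as the scalar
\begin{equation}\label{eig}
\mu_{i_k}+\#\{j<k:i_j=i_k\}.
\end{equation}
As the sequence runs over those with $\mu+\sum_k\epsilon_{i_k}=\lambda'$, these words run over the shuffles of the segments $[\mu_i,\lambda'_i-1]$. Applying the exact functor $G_\lambda$ shows that both sides have the same character. The last assertion follows from Lemma~\ref{G}(1).
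\end{proof}

\subsection{Images of irreducible modules}

By Proposition~\ref{stds}, $F(\irrN(\mu))=0$ unless $W_\eta\mu$ meets $\Lambda$. If it does, then $W_\eta\mu\cap\Lambda$ is a single $J$-orbit, and it contains a unique $J$-antidominant weight.

\begin{thm}\label{mult}
Let $\eta$ and $\ell$ be arbitrary and let $\lambda$ be dominant. For $J$-antidominant $\tau\in\Lambda$,
\[
[F(\irrN(\tau))]=\sum_{\substack{\sigma\text{ admissible}\\ W_\lambda\text{-antidominant}}}h_{\tau,\sigma}(1)\,[\irrH(\lambda,\sigma)].
\]
\end{thm}
\begin{proof}
Let $\mu\in\Lambda$. In Proposition~\ref{stds}, only the weights $\lambda'\in W_\eta\lambda\cap\Lambda=J\lambda$ contribute. The stabilizer of $\lambda$ in $J$ is $I$, so
\[
[F(\stdN(\mu))]=\frac1{|I|}\sum_{w\in J}[\stdH(\lambda,w\mu)].
\]
By \eqref{suz}, only the modules $\irrH(\lambda,\sigma)$ in the statement occur, and each has multiplicity $|I|^{-1}\sum_{w\in J}[M(w\mu):L(\sigma)]$.

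At $v=1$ we have $\Theta=|I|^{-1}\sum_{w\in J}w$. By \eqref{klthm}, the multiplicity just found is therefore the coefficient of $m_\mu$ in $\Theta(\um_\sigma)|_{v=1}$. Expanding this with \eqref{struct}, and expanding $\stdN(\mu)$ with \eqref{back}, we obtain
\[
\sum_\tau[M(\mu):L(\tau)]\,[F(\irrN(\tau)):\irrH(\lambda,\sigma)]=\sum_\tau[M(\mu):L(\tau)]\,h_{\tau,\sigma}(1).
\]
The matrix $[M(\mu):L(\tau)]$, indexed by the $J$-antidominant weights in a $W_\Lambda$-orbit, is unitriangular. The theorem follows.
\end{proof}

\begin{thm}\label{main}
Let $\lambda$ be dominant.
\begin{enumerate}
\item If $\ell<\ell_0(\eta,\lambda)$, then $F(\irrN(\mu))\cong\irrH(\lambda,\gamma)$ when $W_\eta\mu$ contains an admissible $\gamma$ with $d(\gamma)=0$, and $F(\irrN(\mu))=0$ otherwise.
\item If $\ell\ge\ell_0(\eta,\lambda)$, there is a simple $X\in\N(\eta)$ such that some composition factor of $F(X)$ has multiplicity at least $2$.
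\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\sigma$ be admissible and $W_\lambda$-antidominant. Suppose that $m_\mu^{W_\lambda}$ occurs in the expansion \eqref{tri} of $\um_\sigma$. Then $[M(\mu):L(\sigma)]\ne0$ by \eqref{klthm} and positivity. So $\stdH(\lambda,\mu)\ne0$ by \eqref{suz}, and every weight in $W_\lambda\mu$ is admissible.

By Lemma~\ref{theta} and Proposition~\ref{comb}(1), the coefficients of $\Theta(\um_\sigma)$ therefore lie in $\Z[v]$, and
\[
\Theta(\um_\sigma)\equiv\sum_{I\gamma\subset W_\lambda\sigma,\ d(\gamma)=0}m^J_\gamma\pmod v .
\]
By \eqref{tri}, each $h_{\tau,\sigma}$ lies in $\Z[v]$. Being bar-invariant, it is constant. It thus equals the number of $I$-orbits in $W_\lambda\sigma\cap J\tau$ on which $d=0$.

By Theorem~\ref{mult}, $F(\irrN(\tau))$ has one composition factor $\irrH(\lambda,\gamma)$ for each $I$-orbit of admissible $\gamma\in J\tau$ with $d(\gamma)=0$, and no others. Proposition~\ref{comb}(1) says that there is at most one such orbit.

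(2) By Proposition~\ref{comb}(2) there is an admissible $\gamma$ with $d(\gamma)<0$. Let $\sigma$ be the $W_\lambda$-antidominant element of $W_\lambda\gamma$. All coefficients in \eqref{tri} and in Lemma~\ref{theta} are nonnegative, so no cancellation occurs. Hence a negative power of $v$ appears in the coefficient of $m^J_\gamma$ in $\Theta(\um_\sigma)$. It follows that a negative power appears in some $h_{\tau,\sigma}$. This Laurent polynomial is bar-invariant with nonnegative coefficients, so $h_{\tau,\sigma}(1)\ge2$. Now apply Theorem~\ref{mult}.
\end{proof}

\begin{cor}\label{allell}
Let $\lambda$ be an arbitrary weight. The functors $F_{\ell,\eta,\lambda}$ take simple modules to simple modules or zero for all $\ell$ if and only if $\lambda$ is dominant and has no gaps.
\end{cor}
\begin{proof}
For dominant $\lambda$ this is Theorem~\ref{main}. Otherwise there are a positive root $\alpha$ and an integer $k>0$ with $\lambda':=s_\alpha\lambda=\lambda+k\alpha$. Either $s_\alpha\in W_\eta$, or $k\alpha$ is a weight of $U(\uu)$. In both cases $G_\lambda(\stdN(\lambda'))\ne0$ by (W4).

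Choose $\mu\in\lambda+\Z^n$ with $M(\mu)$ simple and with $\lambda-\mu,\ \lambda'-\mu\in\Z_{\ge0}^n$. Put $\ell=\sum(\lambda_i-\mu_i)$. Then $\stdN(\mu)$ is simple by Backelin's theorem, and its image has length at least $2$ by Proposition~\ref{stds}.
\end{proof}

\begin{rem}
These results also hold for $\mathfrak{sl}_n$. Lift $\lambda$ to $\gl_n$, and let the identity matrix act on an $\mathfrak{sl}_n$-module by $\sum\lambda_i-\ell$. Every simple $\gl_n$-module not killed by $F$ arises in this way. Moreover $\HH_\ell$ is the tensor product of the graded affine Hecke algebra of $\mathfrak{sl}_\ell$ with the central subalgebra $\C[x_1+\dots+x_\ell]$, so restriction preserves composition length.
\end{rem}

\subsection{Quotient functors in arbitrary type}\label{anytype}

Here $\g$ is any reductive Lie algebra, $\lambda$ is dominant, and $F=F_{E,\eta,\lambda}$. The actions of $A$ and $Z(\lev)$ on $F(X)$ commute. By Lemma~\ref{G}(2), $Z''$ acts through the Harish-Chandra map $Z(\g)\to Z(\lev)$. So $F$ takes values in the category $\A_\lambda$ of finite-dimensional $A\otimes_{Z(\g)}Z(\lev)$-modules killed by a power of $\m_\lambda$. In this tensor product and those below, $Z(\g)$ acts on $A$ through $Z''$. Consider the condition
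\begin{equation}\label{star}
\text{no two weights of $E$ differ by a nonzero element of $W_\eta\lambda-\lambda$.}
\end{equation}

Let $N$ be a finite-dimensional $Z(\lev)$-module killed by a power of $\m_\lambda$, and put $P(N)=\stdN(N)\otimes E^*$. Adjunction and Lemma~\ref{G}(2) give
\begin{equation}\label{adj}
\Hom_\g(P(N),X)=\Hom_{Z(\lev)}(N,F(X))=\Hom_{\A_\lambda}(A\otimes_{Z(\g)}N,F(X)).
\end{equation}
Let $\iota_N:A\otimes_{Z(\g)}N\to F(P(N))$ correspond to the identity of $P(N)$. The bijection \eqref{adj} is then $\phi\mapsto F(\phi)\circ\iota_N$.

\begin{lem}\label{iota}
The algebra $A$ is free of finite rank over $Z''$. If \eqref{star} holds, every $\iota_N$ is an isomorphism. If \eqref{star} fails, $\iota_{\C_\lambda}$ is not surjective.
\end{lem}
\begin{proof}
The functors $-\otimes E^*$ and $-\otimes E$ are adjoint, so their endomorphism algebras are anti-isomorphic. This gives an anti-isomorphism $a\mapsto a^\vee$ from $A$ to $A^\vee=(U(\g)\otimes\End E^*)^\g$, and it takes $z''$ to $z\otimes1$. By Kostant's separation theorem~\cite{Ko63}, $A^\vee$ is free over $Z(\g)\otimes1$ of rank $\dim(\End E)_0$. Hence $A$ is free over $Z''$ of the same rank.

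The vector $\iota_{\C_\lambda}(a\otimes1)$ corresponds to the endomorphism $a^\vee$ of $\stdN(\lambda)\otimes E^*$. If this vanishes, then (W1) gives
\[
a^\vee\in(U(\g)\chi_\lambda\otimes\End E^*)^\g=(\chi_\lambda\otimes1)A^\vee .
\]
So $\iota_{\C_\lambda}$ is injective. Its source has dimension $\dim(\End E)_0$. By (W3) and Lemma~\ref{G}(1), its target has dimension
\[
\sum_{\lambda'\in W_\eta\lambda}\dim(\End E)_{\lambda'-\lambda}.
\]
Thus $\iota_{\C_\lambda}$ is bijective exactly when \eqref{star} holds. Both the source and the target of $\iota_N$ are exact in $N$, so the general case follows by induction on $\dim N$.
\end{proof}

\begin{thm}\label{quot}
The functor $F$ induces an equivalence $\N(\eta)/\ker F\simeq\A_\lambda$ if and only if \eqref{star} holds. In that case $F$ takes each simple module to a simple $A$-module or zero, and distinct simple modules with nonzero images have non-isomorphic images.
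\end{thm}
\begin{proof}
Assume \eqref{star}. Each $Q\in\A_\lambda$ has a presentation
\[
A\otimes_{Z(\g)}N_1\to A\otimes_{Z(\g)}N_0\to Q\to0,
\]
where $N_0=Q$ and $N_1$ is the kernel of the multiplication map. By \eqref{adj} and Lemma~\ref{iota}, the first arrow is $F(\phi)$ for some $\phi:P(N_1)\to P(N_0)$. Put $T(Q)=\operatorname{coker}\phi$. Then $F(T(Q))\cong Q$, and $F$ induces a bijection $\Hom_\g(T(Q),X)\to\Hom_{\A_\lambda}(Q,F(X))$.

So the exact functor $F$ has a left adjoint whose unit is invertible. It is therefore a Serre quotient functor~\cite[Chapter III]{Ga}. Such a functor takes simple objects to simple objects or zero, and it separates those which it does not kill. The central subalgebra $Z(\lev)$ acts on every simple object of $\A_\lambda$ through $\C_\lambda$, so the same assertions hold over $A$.

Conversely, suppose $F$ is a quotient functor onto $\A_\lambda$. Then the image of $\iota_{\C_\lambda}$ is $F(X)$ for some submodule $X\subset P(\C_\lambda)$. By \eqref{adj}, the identity of $P(\C_\lambda)$ factors through $X$. So $\iota_{\C_\lambda}$ is surjective, and \eqref{star} holds by Lemma~\ref{iota}.
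\end{proof}

For $\gl_n$ and $E=V^{\otimes\ell}$, condition \eqref{star} says that $\ell<a-b$ for every gap. This can be strictly stronger than $\ell<\ell_0$. For instance, take the $\eta$-blocks $\{1\},\{2,3\}$, with $\lambda=(1,1,0)$ and $\ell=1$. By Theorem~\ref{main}, the distinct modules $\irrN(1,0,0)$ and $\irrN(0,1,0)$ have the same simple image.

For the other classical Lie algebras, let $\mathbb B_\ell\subset A$ be generated by the Brauer diagrams and $\Omega_{01}$. These are the operators through which Nazarov's affine Brauer algebra~\cite{Na} acts on $X\otimes V^{\otimes\ell}$.

\begin{cor}\label{classical}
Let $\g$ be $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$, let $E=V^{\otimes\ell}$, and let $\lambda$ be dominant and satisfy \eqref{star}. Let $X\in\N(\eta)$ be simple. In types $B$ and $C$, the $\mathbb B_\ell$-module $F(X)$ is simple or zero. In type $D$ it is a direct sum of at most two simple modules.
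\end{cor}
\begin{proof}
The algebra $Z'$ acts on $F(X)$ by scalars. By Lemma~\ref{fft}, $\mathbb B_\ell$ and $A^G$ therefore have the same image in $\End F(X)$. In types $B$ and $C$ we have $A^G=A$, and Theorem~\ref{quot} applies.

In type $D$, the algebra $A^G$ is the fixed subalgebra of an involution of $A$. If the simple module $F(X)$ is not isomorphic to its twist, $A^G$ surjects onto $\End F(X)$. Otherwise the involution descends to an inner involution of $\End F(X)$. Then $A^G$ surjects onto its fixed subalgebra, which is block diagonal with at most two blocks.
\end{proof}

\subsection{Extension groups}

We return to $\gl_n$. Fix any weight $\mu$ and put $\Lambda=\mu+\Z^n$. Let $\N_\mu\subset\N(\eta)$ be the Serre subcategory generated by the $\irrN(\gamma)$ with $\gamma\in W_\Lambda\mu$.

The category $\N(\eta)$ is the direct sum of the distinct subcategories of this form. Indeed, apply (W3) to the action map $\g\otimes X\to X$. It shows that the sum of the generalized $Z(\lev)$-eigenspaces for the ideals $\m_\gamma$, $\gamma\in\Lambda$, is a $\g$-submodule. One then decomposes further by infinitesimal character.

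Choose a dominant $\lambda\in\Lambda$ without gaps such that
\begin{equation}\label{stable}
W_\lambda\subset W_\eta,\qquad\text{and}\qquad\lambda_i>\mu_j\ \text{ whenever }\lambda_i-\mu_j\in\Z,
\end{equation}
and put $\ell=\sum(\lambda_i-\mu_i)$. Such a $\lambda$ always exists. On each class, take it to be large, constant on $\eta$-blocks, and strictly decreasing from one $\eta$-block to the next. Every $\gamma\in W_\Lambda\mu$ is then admissible, has $d(\gamma)=0$, and has $n$ nonempty segments.

For such $\gamma$, let $\delta_i^k=\C[t_i]/(t_i^k)$ be the $\HH_{\lambda_i-\gamma_i}$-module on which the simple reflections act by $-1$ and $x_j$ acts by $\gamma_i+j-1+t_i$. Put
\[
\Delta_k(\gamma)=\delta_1^k\times\dots\times\delta_n^k,\qquad\nabla(\gamma)=\stdH(\lambda,\gamma)^*.
\]
The dual is taken using the anti-involution of $\HH$ fixing all $s_i$ and $x_j$. It preserves characters, and hence fixes simple modules. The next lemma is modeled on the orthogonality of standard and costandard modules in~\cite{Ka,BKM}.

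\begin{lem}\label{orth}
For $\gamma,\gamma'\in W_\Lambda\mu$ and $i>0$, we have $\varinjlim_k\Ext^i_\HH(\Delta_k(\gamma),\nabla(\gamma'))=0$.
\end{lem}
\begin{proof}
We first show that two adjacent unlinked segments in $\Delta_k(\gamma)$ can be interchanged, compatibly with $k$. Form the products of the two deformed segments, in both orders, over $R=\C[[t,t']]$. They are free over $R$ and have simple reductions. By Burnside's theorem and Nakayama's lemma, the Hecke algebra over $R$ surjects onto the $R$-linear endomorphisms of each. Over an algebraic closure of the fraction field of $R$ they are simple with equal characters, and hence isomorphic. So they have the same annihilator. They are thus modules of the same rank over one matrix algebra over the local ring $R$, and so they are isomorphic.

Segments with the same endpoint, or in different classes, are unlinked. We may therefore assume that $\gamma$ and $\gamma'$ are $W_\lambda$-dominant.

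Suppose that a shuffle of the segments of $\gamma'$ is a concatenation $w_1\cdots w_n$, where $w_j$ is a rearrangement of $[\gamma_j,\lambda_j-1]$. The letter $\lambda_1-1$ in $w_1$ comes from a segment $[\gamma'_j,\lambda_j-1]$, and $\lambda_j=\lambda_1$ by dominance. All letters of that segment lie in $w_1$, so $\gamma_1\le\gamma'_j\le\gamma'_1$. If $\gamma_1=\gamma_1'$, then $w_1$ is that segment in increasing order, and we can remove it and repeat. Thus either $\gamma_j<\gamma'_j$ at the first index where they differ, or $\gamma=\gamma'$ and every $w_j$ is increasing.

By Frobenius reciprocity,
\[
\Ext^i_\HH(\Delta_k(\gamma),\nabla(\gamma'))=\Ext^i(\delta_1^k\boxtimes\dots\boxtimes\delta_n^k,\nabla(\gamma')),
\]
the right side being computed over the parabolic subalgebra. By central characters, it vanishes unless a shuffle as above exists. The left side also equals $\Ext^i_\HH(\Delta_1(\gamma'),\Delta_k(\gamma)^*)$, so the same holds with $\gamma$ and $\gamma'$ interchanged. Hence it vanishes unless $\gamma=\gamma'$.

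If $\gamma=\gamma'$, the relevant summand of the restriction of $\nabla(\gamma)$ has only one word in its character. So all its composition factors are $\delta_1^1\boxtimes\dots\boxtimes\delta_n^1$. By the K\"unneth formula it remains to treat one segment, of length $e$ say. Write $\HH_e=\HH_e^{ss}\otimes\C[x_1+\dots+x_e]$, so that $\delta^k=\mathrm{St}\boxtimes\C[t]/(t^k)$ with $\mathrm{St}$ the Steinberg module. The Koszul complex of~\cite{Ch} computes $\Ext^i_{\HH_e^{ss}}(\mathrm{St},\mathrm{St})$ from the spaces $\Hom_{S_e}(\mathrm{sgn}\otimes\bigwedge^i\C^{e-1},\mathrm{sgn})$, and these vanish for $i>0$. Finally, the transition maps in the system $\Ext^1_{\C[t]}(\C[t]/(t^k),\C)$ are zero.
\end{proof}

\begin{thm}\label{ext}
With $\lambda$ and $\ell$ as above, $F_{\ell,\eta,\lambda}$ is an equivalence from $\N_\mu$ onto the Serre subcategory of finite-dimensional $\HH_\ell$-modules generated by the $\irrH(\lambda,\gamma)$ with $\gamma\in W_\Lambda\mu$. For $X,X'\in\N_\mu$ and all $i\ge0$, it induces isomorphisms
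\[
\Ext^i_{\N(\eta)}(X,X')\cong\Ext^i_{\HH_\ell}(F(X),F(X')).
\]
\end{thm}
\begin{proof}
\emph{Step 1: passage to $A$-modules.} Let $\A$ be the category of finite-dimensional $A$-modules killed by powers of $\chi_\mu'\subset Z'$ and $\chi''_\lambda\subset Z''$. Since $W_\lambda\subset W_\eta$, the completions of $Z(\g)$ and $Z(\lev)$ at $\lambda$ coincide. So $\A$ is the summand of $\A_\lambda$ on which $Z'$ has generalized character $\chi_\mu$.

Condition \eqref{star} holds because there are no gaps. By Theorem~\ref{main}, $F$ kills no simple object of $\N_\mu$, and it kills all other simple objects with infinitesimal character $\chi_\mu$. By Theorem~\ref{quot}, $F:\N_\mu\to\A$ is an equivalence. The simple objects of $\A$ are the $\irrH(\lambda,\gamma)$.

\emph{Step 2: full faithfulness.} Let $c(u)\in Z(\g)[u]$ be the polynomial which acts on each $M(\gamma)$ by $\prod_i(u-\gamma_i)$. Its coefficients generate $Z(\g)$. In $A[u]$ we have
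\[
c''(u)\prod_k(u-x_k)=c'(u)\prod_k(u-x_k-1).
\]
Indeed, for generic $\gamma$ the module $M(\gamma)\otimes V^{\otimes\ell}$ is a direct sum of Verma modules on which the $x_k$ act by the scalars \eqref{eig}, so the identity holds there. The annihilators of the generic Verma modules have zero intersection.

Let $Q\in\A$ be nonzero, and let $S\subset\End Q$ be the local algebra generated by $Z'$ and $Z''$. Let $S_0\subset S$ be generated by the coefficients of the series $c''(u)/c'(u)$ in $u^{-1}$. By the identity above, $S_0$ lies in the image of $\HH$. Modulo the maximal ideal of $S_0$, we have
\[
c''(u)\prod_i(u-\mu_i)=c'(u)\prod_i(u-\lambda_i).
\]
The two products are coprime by \eqref{stable}, and all four polynomials are monic of degree $n$. So $c'$ and $c''$ have scalar coefficients modulo that ideal. Nakayama's lemma gives $S=S_0$.

By Lemma~\ref{fft}, $\HH$ and $A$ have the same image in $\End Q$. Applying this to direct sums, we see that $\A$ is a full subcategory of the $\HH$-modules, closed under subquotients.

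\emph{Step 3: vanishing against $\nabla(\gamma')$.} Let $A_k\in\A$ be the summand of $A/(\chi''_\lambda)^kA$ with generalized $Z'$-character $\chi_\mu$. Put
\[
T^i(Q)=\varinjlim_k\Ext^i_\HH(A_k,Q).
\]
We claim that $T^i(\nabla(\gamma'))=0$ for $i>0$ and $\gamma'\in W_\Lambda\mu$.

The claim does not involve $\eta$, so we may use Lemma~\ref{iota} for the character $0$. Write $F_0=F_{\ell,0,\lambda}$. Let $N_k=S(\h)/(t_1^k,\dots,t_n^k)$, where $t_i=E_{ii}-\lambda_i+\rho_i$. The completion of $S(\h)$ at $\lambda$ is free of finite rank over that of $Z(\g)$. So the inverse system $A\otimes_{Z(\g)}N_k\cong F_0(P(N_k))$ is pro-isomorphic to a finite sum of copies of the system $A/(\chi_\lambda'')^kA$. Its $\chi_\mu$-summand has a finite filtration, compatible with $k$, with subquotients
\[
F_0(\stdN(N_k\otimes\C_{\gamma-\lambda})),\qquad\gamma\in W_\Lambda\mu .
\]
Here $\C_{\gamma-\lambda}$ is the one-dimensional $\h$-module of weight $\gamma-\lambda$.

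We identify these subquotients by the computation of~\cite{AS}. Let $\bar\n$ be the opposite nilradical. For $\eta=0$ and $\lambda$ dominant, $G_\lambda(X)$ is the generalized $(\lambda-\rho)$-weight space of $X/\bar\n X$. So the subquotient is $N_k\otimes\C_{\gamma-\lambda}\otimes(V^{\otimes\ell})_{\lambda-\gamma}$. Consider its subspace
\[
N_k\otimes\C_{\gamma-\lambda}\otimes v_1^{\otimes(\lambda_1-\gamma_1)}\otimes\dots\otimes v_n^{\otimes(\lambda_n-\gamma_n)},
\]
where $v_1,\dots,v_n$ is the standard basis of $V$. Suppose the $j$th factor is $v_i$. Moving $\bar\n$ across the tensor sign shows that $\Omega_{0j}$ acts on this subspace as
\[
(\gamma_i-\rho_i+t_i)-(i-1)-\sum_{j'}\Omega_{j'j},
\]
where $j'$ runs over the factors equal to some $v_b$ with $b<i$. Hence $x_j$ acts as $\gamma_i+t_i$ plus the number of earlier factors equal to $v_i$. The subspace is therefore $\delta^k_1\boxtimes\dots\boxtimes\delta^k_n$. It generates the whole subquotient under $S_\ell$, so comparing dimensions identifies the subquotient with $\Delta_k(\gamma)$. The claim now follows from Lemma~\ref{orth}.

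\emph{Step 4: conclusion.} Transposition is an anti-involution of $A$ which fixes $Z'$, $Z''$ and the $\Omega_{jk}$. Since $\stdH(\lambda,\gamma)=F_0(M(\gamma))$ lies in $\A$, so does $\nabla(\gamma)$. By Step 2, $T^0(Q)=Q$ for $Q\in\A$, so $T^0$ is exact on $\A$.

For $W_\lambda$-antidominant $\sigma\in W_\Lambda\mu$, consider the exact sequence
\[
0\to\irrH(\lambda,\sigma)\to\nabla(\sigma)\to Q\to0 .
\]
By \eqref{suz}, the composition factors of $Q$ have parameters strictly below $\sigma$ in the usual order on weights. Induction on $\sigma$, using Step 3 and the exactness of $T^0$, gives $T^i(\irrH(\lambda,\sigma))=0$ for all $i>0$. So $T^i$ vanishes on $\A$ for $i>0$.

Every object of $\A$ is a quotient of a finite sum of copies of $A_k$ for $k\gg0$. Hence every class in $\Ext^i_\HH(Q,Q')$, with $Q,Q'\in\A$ and $i>0$, is killed by pulling back along an epimorphism in $\A$. The Yoneda groups $\Ext^i_\A$ have the same property, and the two $\delta$-functors agree in degree $0$. They therefore agree in all degrees. The case $i=1$ shows that $\A$ is closed under extensions of $\HH$-modules. Since $\N_\mu$ is a direct summand of $\N(\eta)$, the theorem follows.
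\end{proof}

\end{document}
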